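\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}

\title{{\bf Large coefficient fields at levels with $t$ prime factors via deep Eisenstein congruences}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The subject of this paper is the degree of the coefficient field $\Q_f$ of a newform $f$ whose level $N$ is square-free and has a prescribed number $t$ of prime factors. All our newforms have weight $2$ and trivial character, and $a_p$ denotes the $p$-th coefficient of $f$. A high prime power in the level forces a large real cyclotomic field into $\Q_f$ (cf. \cite{Br}), but no such mechanism is known for square-free levels. Dieulefait, Jim\'enez Urroz and Ribet \cite[Theorem 1]{DJR} proved by means of congruences that, for every $t$, the degree is nevertheless unbounded on the square-free levels with $t$ prime factors. We ask how large it can be made in terms of $N$ and $t$.

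Two kinds of estimates are in the literature. The first comes from the equidistribution of Hecke eigenvalues (cf. \cite{Se}, \cite{Ro}, \cite{MS}). Its strongest form is due to Bettin, Perret-Gentil and Radziwi\l\l\ \cite{BPR}: every large level carries a newform of degree $\gg\log\log N/\log(2p)$, where $p$ is the least prime not dividing $N$. The second comes from congruences. Those with dihedral forms give $\log\log N$ for primes $N\equiv7\pmod 8$ (cf. \cite{LS}), and the Frey curves used in \cite{DJR} for $t\ge3$ give no more than this order. Those with Eisenstein series give $\log N$ for suitable levels; see Billerey and Menares \cite{BM} for $t=1$, and Kumar and Mishra \cite{KM} for $t=2$. In the Eisenstein case the bound is the logarithm of the modulus of the congruence. The index of an Eisenstein ideal divides $\prod_{q|N}(q\pm1)$ up to a power of $2$ (cf. \cite{Ma}, \cite{Oh}), so an argument which relies on that index stops at an absolute multiple of $\log N$, whatever $t$ is.

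We will show that this limit can be exceeded by a factor exponential in $t$. Our main result is the following.

\begin{thm}\label{main}
For every $\ep\in(0,1)$ there is $c=c(\ep)>0$ with the following property. Let $t\ge3$ and $X\ge\exp(t^2/c)$. Then at least $X^{1-\ep}$ square-free integers $N\le X$ with exactly $t$ prime factors are the level of a newform $f$ such that
$$
[\Q_f:\Q]\ \ge\ c\,\frac{2^{t/2}}{t}\,\log X .
$$
\end{thm}

Since $c$ does not depend on $t$, we obtain a bound for the least level in the theorem of \cite{DJR}. We also obtain arbitrary powers of $\log N$ at levels whose number of prime factors has the usual order of magnitude.

\begin{cor}\label{cor}
{\rm (a)} For all $t\ge3$ and $B\ge1$ there is a newform with $[\Q_f:\Q]>B$ whose level $N$ is a product of $t$ distinct primes and satisfies
$$
\log N\ll t^2+t\,2^{-t/2}B,
$$
with an absolute implied constant.

{\rm (b)} Let $A>0$. For large $X$ there is a newform with $[\Q_f:\Q]>(\log X)^{1+A}$ whose level $N\le X$ is a product of $\lceil3A\log\log X\rceil$ distinct primes.
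\end{cor}

The gain comes from measuring the congruence in the ring of integers of $\Q_f$ instead of the Hecke algebra. An Eisenstein maximal ideal above $3$ has residue field $\F_3$, but a prime $\lambda$ of $\Q_f$ above it may have a much larger one. We will make the residue degree of $\lambda$ exponential in $t$ and, at the same time, make the congruence hold modulo $\lambda^n$. These two effects multiply in the norm of the modulus, while their costs in $\log N$ only add.

\begin{thm}\label{deep}
For every $\ep\in(0,1)$ there is $K=K(\ep)\ge1$ with the following property. Let $t\ge3$, $n\ge2$ and $\log X\ge Kt(n+t)$. Then, for at least $X^{1-\ep}$ odd square-free integers $N\le X$ with exactly $t$ prime factors, there are a newform $f$ of level $N$ and an unramified prime $\lambda\mid3$ of $\Q_f$, of residue degree at least $2^{t/2-4}$, such that
$$
a_p\equiv1+p\pmod{\lambda^n}\qquad\text{for all primes }p\nmid N .
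$$
\end{thm}

The levels will be $N=3q_1\cdots q_{t-1}$ with $q_i\equiv1\pmod{3^n}$. To first order, the Steinberg conditions at the $q_i$ form a polynomial system over $\F_3$ whose coefficients are mainly cubic residue symbols. We choose these symbols so that the system encodes a long tower of quadratic extensions. We then lift a solution to a $3$-adic Galois representation, which is modular by a theorem of Skinner and Wiles.

Several ingredients come from earlier work. The lifting follows the method of Ramakrishna \cite{Ra}. Primes at which the residual representation is trivial were brought into that method by Hamblen and Ramakrishna \cite{HR}; see also \cite{FKP}. Here no further auxiliary primes are added, which is how we keep control of $t$ and $N$. The role of power residue symbols in Eisenstein Hecke algebras is familiar from \cite{Ma}, \cite{CE} and \cite{WWE}. The fact that the total depth of the Eisenstein congruences may exceed the index, when the Eisenstein ideal is not principal, is studied in \cite{BKK} and \cite{Hs}. Theorem \ref{deep} produces an exponentially large excess within a single Galois orbit.

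The expected truth is a degree $\gg_\ep N^{1-\ep}$ at every large square-free level (cf. \cite[Conjecture 1]{BPR} and \cite{LS}), and we remain far from it. For fixed $t$ our bound is still logarithmic in $N$, and we do not improve the known results for $t=1,2$.

\section{From Theorem \ref{deep} to Theorem \ref{main}: the norm argument}

We use the argument of \cite[Section 2]{DJR}, with a power of $\lambda$ in place of $\lambda$. Put $c=1/(128K)$, let $X\ge\exp(t^2/c)$, and take $n=\lfloor\log X/(2Kt)\rfloor$. Then $n\ge t$, so $Kt(n+t)\le\log X$ and Theorem \ref{deep} applies. Let $f$ and $\lambda$ be as in that theorem. Write $r$ for the residue degree of $\lambda$, and $d=[\Q_f:\Q]$.

As $N$ is odd, every conjugate of $a_2$ has absolute value at most $2\sqrt2<3$. Thus $a_2-3$ is a non-zero element of $\lambda^n$, and its norm gives
$$
3^{rn}\le(3+2\sqrt2)^d<9^d .
$$
Hence $d>rn/2\ge2^{t/2-5}n$. Since $n\ge\log X/(4Kt)$, Theorem \ref{main} follows.

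For the corollary fix $\ep=1/2$. Part (a) is the case $\log X=(t^2+t2^{-t/2}B)/c$. Part (b) is the case $t=\lceil3A\log\log X\rceil$, because $\frac32\log2>1$.

\section{A polynomial system adapted to Chebyshev's recursion}

A {\it pattern} of size $m$ consists of a set $I$ of $m$ indices, with $0\notin I$, together with elements
$$
e_i\in\F_3,\qquad L_{ij}\in\F_3\qquad(i\in I,\ j\in I\cup\{0\}),\qquad L_{ii}=0 .
$$
To each $i\in I$ we attach two unknowns $x_i,z_i$ and a column vector $v_i$, which we may choose to be either $(1,z_i)$ or $(z_i,1)$. For a column vector $v=(v',v'')$ let
$$
\nu(v)=\mat{-v'v''}{v'^2}{-v''^2}{v'v''}.
$$
If $v\neq0$, this is a nilpotent matrix whose kernel and image are spanned by $v$. Define
$$
T_i=x_i\,\nu(v_i)=\mat{\alpha_i}{\beta_i}{\gamma_i}{-\alpha_i},\qquad
U_i=\mat{A_i}{B_i}{C_i}{-A_i-e_i},
$$
where
\begin{equation}\label{ABC}
A_i=\sum_{j\in I}L_{ji}\alpha_j,\qquad
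B_i=L_{i0}+\sum_{j\in I}L_{ij}\beta_j,\qquad
C_i=\sum_{j\in I}L_{ij}\gamma_j .
\end{equation}
Note the transposed indices in $A_i$. The system we need is
\begin{equation}\label{system}
U_iv_i=0\qquad(i\in I).
\end{equation}
It has $2m$ equations in $2m$ unknowns. We call a solution over $\overline\F_3$ {\it regular} if the Jacobian matrix is invertible there and some $\gamma_i$ is non-zero. Writing a dot for first order variations, the condition on the Jacobian says that
\begin{equation}\label{linear}
\dot U_iv_i+U_i\dot v_i=0\qquad(i\in I)
\end{equation}
forces all $\dot x_i,\dot z_i$ to vanish. The {\it degree} of a solution is the degree over $\F_3$ of the field generated by the $\alpha_i$.

\begin{lem}\label{pattern}
For every $m\ge2$ there is a pattern of size $m$ having a regular solution of degree at least $2^{(m-7)/2}$.
\end{lem}

\pf {\it Even size.} Let $m=2s+2$ and $I=\{o,g_0,\dots,g_s,h_1,\dots,h_s\}$. Take all $v_i=(1,z_i)$, so that $(\alpha_i,\beta_i,\gamma_i)=(-x_iz_i,\,x_i,\,-x_iz_i^2)$. The non-zero $L_{ij}$ are
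$$
\begin{array}{ll}
L_{o,0}=1,&\\
L_{g_j,0}=-1,\quad L_{g_j,o}=1&(0\le j\le s),\\
L_{h_j,0}=L_{g_j,h_j}=1&(1\le j\le s),\\
L_{g_{j-1},h_j}=L_{h_j,g_{j-1}}=1&(2\le j\le s).
\end{array}
$$
The following table defines the $e_i$ and spells out (\ref{ABC}). Terms with index $h_{s+1}$ are to be omitted.
$$
\begin{array}{l|c|c|c|c}
i&e_i&A_i&B_i&C_i\\ \hline
o&1&\sum_{j=0}^s\alpha_{g_j}&1&0\\
g_0&-1&0&\beta_o-1&\gamma_o\\
g_j\ (j\ge1)&-1&\alpha_{h_{j+1}}&\beta_o-1+\beta_{h_j}+\beta_{h_{j+1}}&\gamma_o+\gamma_{h_j}+\gamma_{h_{j+1}}\\
h_1&1&\alpha_{g_1}&1&0\\
h_j\ (j\ge2)&0&\alpha_{g_j}+\alpha_{g_{j-1}}&1+\beta_{g_{j-1}}&\gamma_{g_{j-1}}
\end{array}
$$

For $j\ge1$ choose $\theta_j\in\overline\F_3^\times$ of order $2^{j+1}$, with $\theta_{j+1}^2=\theta_j$, and put $w_j=\theta_j+\theta_j^{-1}$. Then $w_1=0$ and $w_{j-1}=w_j^2-2$. Also $w_j\ne\pm2$, which in characteristic $3$ means $w_j\neq\pm1$. Therefore $y_j=1/(1+w_j)$ is defined and differs from $0$ and $-1$. We have $y_1=1$, and the recursion becomes
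\begin{equation}\label{rec}
(y_j+y_{j-1})^2=y_{j-1}(1+y_{j-1})\ne0\qquad(j\ge2).
\end{equation}
Put $y_0=1-(y_1+\dots+y_s)$, and take
$$
x_o=z_o=1,\qquad x_{g_j}=y_j,\quad z_{g_j}=1,\qquad x_{h_j}=0,
$$
$$
z_{h_1}=1,\qquad z_{h_j}=\frac{y_j+y_{j-1}}{1+y_{j-1}}\quad(j\ge2).
$$
At this point we have
$$
U_o=U_{h_1}=\mat{-1}{1}{0}{0},\qquad U_{g_j}=\mat{0}{0}{-1}{1},
$$
$$
U_{h_j}=\mat{-y_j-y_{j-1}}{1+y_{j-1}}{-y_{j-1}}{y_j+y_{j-1}}\quad(j\ge2).
$$
So (\ref{system}) holds, by (\ref{rec}), and $\gamma_o=-1\ne0$. If $s\geq 1$, the degree of $\alpha_{g_s}=-y_s$ is that of $w_s$. This is the least $r\ge1$ with $3^r\equiv\pm1\pmod{2^{s+1}}$, namely $2^{s-1}$.

Now suppose that (\ref{linear}) holds. Its first row at $g_j$ reads $\dot A_{g_j}+\dot B_{g_j}=0$. For $j=0$ this gives $\dot x_o=0$. For $j\ge1$ it then gives
$$
\dot x_{h_j}+(1-z_{h_{j+1}})\,\dot x_{h_{j+1}}=0,
$$
the second term being absent when $j=s$. By descending induction all $\dot x_{h_j}$ vanish. Since $x_{h_j}=0$, it follows that $\dot T_{h_j}=0$. The two rows at $o$ give $\dot A_o=\dot z_o=0$. Hence $\dot T_o=0$ and $\dot U_{g_j}=0$, and the second row at $g_j$ gives $\dot z_{g_j}=0$.

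Differentiating the identity ${\rm adj}(U_i)\,U_iv_i=\det(U_i)\,v_i$ shows that the variation of $\det U_i$ is zero for each $i$. At $h_1$ this says $\dot x_{g_1}=0$. At $h_j$, once $\dot x_{g_{j-1}}=0$ is known, it says $2(y_j+y_{j-1})\dot x_{g_j}=0$. By (\ref{rec}) and induction, $\dot x_{g_j}=0$ for all $j\ge1$. Then $\dot U_{h_j}=0$, and $B_{h_j}\ne0$ gives $\dot z_{h_j}=0$. Finally $\dot A_o=0$ gives $\dot x_{g_0}=0$. The solution is therefore regular.

\medskip

{\it Size three.} Let $I=\{1,2,3\}$, with $v_1=(1,z_1)$, $v_2=(1,z_2)$ and $v_3=(z_3,1)$. Put $L_{21}=L_{13}=e_3=1$ and $L_{20}=e_2=-1$, all other data being zero. The system is
$$
\begin{array}{ll}
-x_2z_2+x_3z_3^2z_1=0,\qquad&-x_3+x_2z_2z_1=0,\\
(x_1-1)z_2=0,&z_2-x_1z_1^2=0,\\
-x_1z_1z_3=0,&x_1z_1-1=0 .
\end{array}
$$
It has the solution $x_1=z_1=z_2=1$, $x_2=x_3=z_3=0$, at which $\gamma_1=-1$. The linearized equations give in turn the vanishing of $\dot x_2,\dot x_3,\dot x_1,\dot z_3,\dot z_1,\dot z_2$. So this solution is regular, of degree $1$.

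\medskip

{\it Odd size $m\ge5$.} Take the disjoint union of the two patterns above, with $s=(m-5)/2$ and with $L_{ij}=0$ whenever $i,j\in I$ lie in different parts. The system splits into the two previous ones. It thus has a regular solution of degree at least $2^{s-1}=2^{(m-7)/2}$. \fin

\section{Galois representations via Ramakrishna's method}

Fix a primitive cube root of unity $\zeta$. Let $\cP$ be the set of elements $\pi\in\Z[\zeta]$ with $\pi\equiv2\pmod3$ whose norm $q=\pi\bar\pi$ is a rational prime. For $a\in\Z[\zeta]$ prime to $\pi$, define $[a/\pi]\in\F_3$ by
$$
a^{(q-1)/3}\equiv\zeta^{[a/\pi]}\pmod\pi .
$$
Put $q_0=3$. We say that elements $\pi_i\in\cP$ $(i\in I)$, with distinct norms $q_i$, {\it realize a pattern with depth $n$} if
\begin{equation}\label{realize}
q_i\equiv1+3^ne_i\pmod{3^{n+1}},\qquad[q_j/\pi_i]=L_{ij}
\end{equation}
for all $i\in I$ and all $j\in I\cup\{0\}$ different from $i$. This section and the next prove the following.

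\begin{prop}\label{lift}
Suppose that a pattern has a regular solution of degree $r$, and that $(\pi_i)_{i\in I}$ realizes it with depth $n\ge2$. Then there are a newform $f$ of level $N=3\prod_{i\in I}q_i$ and an unramified prime $\lambda\mid3$ of $\Q_f$, of residue degree at least $r$, such that $a_p\equiv1+p\pmod{\lambda^n}$ for all primes $p\nmid N$.
\end{prop}

Let $k$ be a finite field containing the coordinates $x_i,z_i$ of the solution, and let $\cO$ be its ring of Witt vectors. Let $G$ be the Galois group of the maximal extension of $\Q$ unramified outside $N\infty$. Write $\kappa$ for the $3$-adic cyclotomic character and $\omega$ for its reduction. The group $G$ acts on the space $M$ of trace zero $2\times2$ matrices over $k$ through conjugation by $\bar\rho=\diag(\omega,1)$. Since $\omega=\omega^{-1}$,
$$
M=k\oplus k(\omega)\oplus k(\omega).
$$
For $i\in I\cup\{0\}$ let $D_i$ be the absolute Galois group of $\Q_{q_i}$. We map it to $G$ through an embedding $\overline\Q\to\overline\Q_{q_i}$, chosen for $i\in I$ so as to induce the prime $\pi_i$ of $\Q(\zeta)$.

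\begin{lem}\label{sha}
The restriction map $H^2(G,M)\to\bigoplus_{i\in I}H^2(D_i,M)$ is injective.
\end{lem}

\pf It suffices to treat $V=\F_3$ and $V=\mu_3$ in place of $M$. These two modules are Cartier dual to each other. A class in $H^1(G,V)$ which is trivial at all primes dividing $N$ is zero. Indeed, a non-trivial cubic character ramifies somewhere, and $H^1(G,\mu_3)=\Z[1/N]^\times\otimes\F_3$ is detected by valuations. By Poitou--Tate duality (cf. \cite[Chapter VIII]{NSW}), $H^2(G,V)$ injects into $\bigoplus_{i\in I\cup\{0\}}H^2(D_i,V)$.

The term $i=0$ can be dropped. For $V=\F_3$ it vanishes by local duality, as $\zeta\notin\Q_3$. For $V=\mu_3$ the local invariants of a global class add up to zero. \fin

We next fix some cocycles and some Galois elements. Choose $\delta$ in a pro-$2$ Sylow subgroup of the inertia group of $D_0$, with $\omega(\delta)=-1$. Then $\kappa(\delta)=-1$, and every lift of $\bar\rho$ sends $\delta$ to an element of order $2$.

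For $i\in I$ let $\chi_i:G\to\F_3$ correspond to the additively written Dirichlet character $a\mapsto[a/\pi_i]$ modulo $q_i$. Let $\chi_0:G\to\F_3$ be a character of conductor $9$. Identify $\mu_3$ with $\F_3(\omega)$ by means of $\zeta$. For $i\in I\cup\{0\}$ let $\xi_i:G\to\F_3(\omega)$ be the unique cocycle in the Kummer class of $q_i$ with $\xi_i(\delta)=0$. If $i\in I$ then $q_i\equiv1\pmod9$ is a cube in $\Q_3$. So $\xi_i|_{D_0}$ is a coboundary vanishing at $\delta$, and is therefore zero.

On the inertia group of $\Q_3(\zeta)$ both $\chi_0$ and $\xi_0$ are non-zero homomorphisms. A group is not the union of two proper subgroups, so we may fix $\sigma$ in this inertia group with
$$
\chi_0(\sigma)\ne0,\qquad\xi_0(\sigma)\ne0 .
$$

Let $i\in I$ and $q=q_i$. The maximal pro-$3$ quotient of $D_i$ is generated by a generator $\tau_i$ of inertia and an arithmetic Frobenius $\phi_i$, with the single relation $\phi_i\tau_i\phi_i^{-1}=\tau_i^q$. We choose them so that $\xi_i(\tau_i)=1$ and $\xi_i(\phi_i)=0$.

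On $D_i$ we have $\chi_i=\xi_i$. To see this, write $\Q_q(\mu_q)=\Q_q(\varpi)$ with $\varpi^{q-1}=-q$. An automorphism which raises $\mu_q$ to the power $a$ multiplies $\varpi$ by the Teichm\"uller lift of $a$. It therefore multiplies $\varpi^{(q-1)/3}$, a cube root of $-q$, by $\zeta^{[a/\pi_i]}$.

For $j\ne i$ both $\chi_j$ and $\xi_j$ vanish at $\tau_i$. Together with (\ref{realize}) and $L_{ii}=0$, the above gives
\begin{equation}\label{frob}
\xi_j(\phi_i)=L_{ij}\quad(j\in I\cup\{0\}),\qquad\chi_j(\phi_i)=L_{ji}\quad(j\in I).
\end{equation}

Given a family $E=(E_j)_{j\in I}$ in $M$, define the cocycle
$$
u_E=\sum_{j\in I}\mat{(E_j)_{11}\,\chi_j}{(E_j)_{12}\,\xi_j}{(E_j)_{21}\,\xi_j}{-(E_j)_{11}\,\chi_j}.
$$
It satisfies $u_E(\tau_i)=E_i$ and $u_E(\delta)=u_E(\sigma)=0$. With $T=(T_i)$ the family given by our solution, put
\begin{equation}\label{start}
\rho_{n+1}=(1+3^nu)\,\diag(\kappa,1),\qquad u=u_T+\mat{0}{\xi_0}{0}{0}.
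\end{equation}
This is a homomorphism $G\to\GL_2(\cO/3^{n+1})$ with determinant $\kappa$. By (\ref{ABC}), (\ref{realize}) and (\ref{frob}),
\begin{equation}\label{local}
\rho_{n+1}(\tau_i)=1+3^nT_i,\qquad\rho_{n+1}(\phi_i)=q_i+3^nU_i .
\end{equation}

\begin{lem}\label{hensel}
There are a continuous $\rho:G\to\GL_2(\cO)$ and lifts $\tilde x_i,\tilde z_i\in\cO$ of $x_i,z_i$, with corresponding vectors $\tilde v_i$, such that

{\rm(a)} $\det\rho=\kappa$ and $\rho\equiv\rho_{n+1}\pmod{3^{n+1}}$;

{\rm(b)} $\rho(\delta)=\diag(-1,1)$, and the second row of $\rho(\sigma)$ is $(0,1)$;

{\rm(c)} $\rho(\tau_i)=1+3^n\tilde x_i\,\nu(\tilde v_i)$ for all $i\in I$;

{\rm(d)} $\rho(\phi_i)\tilde v_i=q_i\tilde v_i$ for all $i\in I$.
\end{lem}

\pf By (\ref{system}), (\ref{start}) and (\ref{local}), $\rho_{n+1}$ satisfies (a)--(d) modulo $3^{n+1}$, for any lifts $\tilde x_i,\tilde z_i$. Suppose that $\rho_j$, $\tilde x_i$, $\tilde z_i$ satisfy them modulo $3^j$, for some $j\ge n+1$. We will lift $\rho_j$ so that they hold modulo $3^{j+1}$, changing $\tilde x_i,\tilde z_i$ only by multiples of $3^{j-n}$. The lemma then follows in the limit.

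Let $i\in I$. The image of $D_i$ under $\rho_j$ is a $3$-group. In a basis beginning with $\tilde v_i$, conditions (a), (c) and (d) give
$$
\rho_j(\tau_i)=\mat{1}{*}{0}{1},\qquad\rho_j(\phi_i)=\mat{q_i}{*}{0}{1}.
$$
Any two matrices of these shapes satisfy the relation between $\tau_i$ and $\phi_i$. So $\rho_j|_{D_i}$ lifts modulo $3^{j+1}$ with determinant $\kappa$. By Lemma \ref{sha} the global obstruction in $H^2(G,M)$ vanishes, and $\rho_j$ has a lift $\rho'$ modulo $3^{j+1}$ with determinant $\kappa$.

We may twist $\rho'$ by any cocycle $u'$ with values in $M$, that is, replace it by $(1+3^ju')\rho'$. We do so four times.

First, write $\rho'(\delta)=(1+3^jZ)\,\diag(-1,1)$. As $\rho'(\delta)^2=1$, the diagonal of $Z$ is zero. A twist by a coboundary therefore achieves $\rho'(\delta)=\diag(-1,1)$.

Second, twist by
$$
\mat{y\chi_0}{0}{y'\xi_0}{-y\chi_0},\qquad y,y'\in k .
$$
This does not change $\rho'(\delta)$, and it adds $3^j(y'\xi_0(\sigma),-y\chi_0(\sigma))$ to the second row of $\rho'(\sigma)$. So we can achieve (b). The two remaining twists are by cocycles of the form $u_E$, which preserve (b).

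Third, write $\rho'(\tau_i)=1+3^n\tilde x_i\nu(\tilde v_i)+3^jE_i$. The determinant shows that $E_i$ has trace zero. A twist by $-u_E$ achieves (c). At this stage
$$
(\rho'(\phi_i)-q_i)\,\tilde v_i=3^jR_i\qquad\text{with }R_i\in k^2 .
$$

Fourth, take $\dot x_i,\dot z_i\in k$. Add $3^{j-n}$ times lifts of them to $\tilde x_i,\tilde z_i$, and twist by $u_{\dot T}$. Since $j-n\ge1$, both sides of (c) change by $3^j\dot T_i$ modulo $3^{j+1}$, so (c) is preserved. By (\ref{frob}) we have $u_{\dot T}(\phi_i)=\dot U_i$, and by (\ref{local}) we have $\rho'(\phi_i)-q_i\equiv3^nU_i\pmod{3^{n+1}}$. Hence $R_i$ is replaced by
$$
R_i+\dot U_iv_i+U_i\dot v_i .
$$
The Jacobian of (\ref{system}) is invertible, so we can make all these vectors zero at once. This gives (d). \fin

\section{The proof of Proposition \ref{lift} via a result of Skinner and Wiles}

Let $\rho$ be as in Lemma \ref{hensel}. For $i\in I$, its restriction to $D_i$ is an extension of the trivial character by $\kappa$. At the prime $3$ we have imposed conditions on only two elements, but the same conclusion holds there.

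\begin{lem}\label{three}
We have $\rho|_{D_0}=\mat{\kappa}{*}{0}{1}$.
\end{lem}

\pf The cup product is a perfect pairing between the two-dimensional spaces $H^1(D_0,k)$ and $H^1(D_0,k(\omega))$. The number $3$ is a norm from $\Q_3(\mu_9)$, and it is not a norm from the unramified cubic extension of $\Q_3$. By local class field theory, the annihilator of $\chi_0$ is therefore $k\xi_0$, while $\eta\cup\xi_0\neq0$ for every non-zero unramified $\eta\in\Hom(D_0,k)$.

We will use the following fact twice.

\smallskip
$(*)$ {\it Let $e\ge1$ and $\eta\in\Hom(D_0,k)$. If $y:D_0\to\cO/3^{e+1}$ is a cocycle for the character $\kappa(1+3^e\eta)$, then its reduction $\bar y$ modulo $3$ satisfies $\eta\cup\bar y=0$.}
\smallskip

Indeed, modulo $3^e$ the map $y$ is a cocycle for $\kappa$. By Kummer theory it lifts to a cocycle $y'$ for $\kappa$ modulo $3^{e+1}$. If $y=y'+3^ew$, the cocycle relation for $y$ reads $dw+\eta\cup\bar y=0$.

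Let $\rho_{11},\rho_{12},\rho_{21},\rho_{22}$ be the entries of $\rho|_{D_0}$. Suppose that $\rho_{21}$ is not identically zero, and let $3^l$ be the largest power of $3$ dividing all its values. We have
$$
\rho_{21}(gg')=\rho_{21}(g)\rho_{11}(g')+\rho_{22}(g)\rho_{21}(g').
$$
Since $n\ge2$, we also have $\rho_{11}\equiv\kappa$ and $\rho_{22}\equiv1$ modulo $9$. So $y=3^{-l}\kappa^{-1}\rho_{21}$ is a cocycle modulo $9$ for $\kappa^{-1}$, and $\kappa^{-1}\equiv\kappa(1\pm3\chi_0)\pmod 9$. By $(*)$ the class of $\bar y$ lies in $k\xi_0$. Both $\bar y$ and $\xi_0$ vanish at $\delta$, so $\bar y$ is a multiple of $\xi_0$ as a function. But $\bar y(\sigma)=0$ and $\xi_0(\sigma)\ne0$. Thus $\bar y=0$, against the choice of $l$.

Hence $\rho_{21}=0$, and $\psi=\rho_{22}$ is a character with values in $1+3\cO$. The image of inertia in the maximal abelian pro-$3$ quotient of $D_0$ is isomorphic to $\Z_3$. It is topologically generated by $\sigma$, because $\chi_0(\sigma)\ne0$. As $\psi(\sigma)=1$, the character $\psi$ is unramified.

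If $\psi\neq1$, then $\psi^{-2}\equiv1+3^e\eta\pmod{3^{e+1}}$ for some $e\ge1$ and some non-zero unramified $\eta$. Now $3^{-n}\psi^{-1}\rho_{12}$ is a cocycle for $\kappa\psi^{-2}$, and by (\ref{start}) it reduces to $\xi_0$. Then $(*)$ gives $\eta\cup\xi_0=0$, which is false. So $\psi=1$. \fin

The representation $\rho$ is irreducible over $\overline\Q_3$. A stable line would be an eigenline of $\rho(\delta)$, hence a coordinate axis. But the upper right entry of $\rho(\sigma)$ is non-zero by (\ref{start}), and the lower left entry of $\rho(\tau_i)$ is non-zero when $\gamma_i\ne0$.

We now apply the theorem stated in the introduction of \cite{SW}, which says the following. Let $\ell$ be an odd prime. Consider a continuous irreducible two-dimensional representation of $\Gal(\overline\Q/\Q)$ over a finite extension of $\Q_\ell$, unramified outside a finite set. Assume that
\begin{itemize}
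\item its semisimplified reduction is $1\oplus\chi$, with $\chi$ non-trivial on a decomposition group at $\ell$;
\item its restriction to inertia at $\ell$ has the form $\left(\begin{smallmatrix}*&*\\0&1\end{smallmatrix}\right)$;
\item its determinant is odd, and is a character of finite order times a positive power of the cyclotomic character.
\end{itemize}
Then it is attached to a newform.

All these hypotheses hold for $\rho$, with $\ell=3$ and $\chi=\omega$. Since $\det\rho=\kappa$, the resulting newform $f$ has weight $2$ and trivial character.

Its level is determined by local-global compatibility (\cite{Ca} away from $3$, and \cite{Sa} at $3$). Primes not dividing $N$ do not divide the level. At a prime $q\mid N$, including $q=3$, the local representation is an extension of the trivial character by $\kappa$. It is thus semistable, with Frobenius eigenvalues $1$ and $q$. So either $q$ divides the level exactly once, or $q$ does not divide it and $a_q=1+q$. The second alternative contradicts $|a_q|\le2\sqrt q$. The level is therefore exactly $N$, even though some of the $x_i$ may be zero.

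Let $\lambda$ be the prime of $\Q_f$ given by the embedding into $\overline\Q_3$ under which $a_p={\rm tr}\,\rho({\rm Frob}_p)$ for $p\nmid N$. These traces lie in $\cO$ and generate $\Q_f$, so $\lambda$ is unramified. By (\ref{start}),
$$
a_p\equiv1+p+3^n(p-1)\sum_{i\in I}\alpha_i\,[p/\pi_i]\pmod{3^{n+1}\cO}.
$$
In particular $a_p\equiv1+p\pmod{\lambda^n}$.

Given $i\in I$, Dirichlet's theorem provides a prime $p\equiv2\pmod3$ with $[p/\pi_i]=1$ and $[p/\pi_j]=0$ for $j\ne i$. For this $p$, the element $(a_p-1-p)/3^n$ of $\Q_f$ is integral at $\lambda$ and reduces to $\alpha_i$. So the residue field of $\lambda$ contains all the $\alpha_i$, and its degree is at least $r$. This proves Proposition \ref{lift}.

\section{Small primes with prescribed cubic symbols}

It remains to realize a pattern by small primes. Choosing them one at a time by an effective Chebotarev theorem would only bound each prime by a power of the product of the previous ones. The resulting loss, exponential in $t$, would cancel our gain. We use such a theorem only for the conditions at $3$, and treat the mutual symbols by a large sieve argument of Linnik's type. Write $\cP(Y)$ for the set of elements of $\cP$ of norm at most $Y$.

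\begin{prop}\label{primes}
For every $\vartheta\in(0,1/10]$ there is $K_1=K_1(\vartheta)$ with the following property. Consider a pattern of size $m$, and let $n\ge2$ and $\log Y\ge K_1(n+m)$. Then the families in $\cP(Y)$ which realize the pattern with depth $n$ give at least $Y^{(1-2\vartheta)m}$ distinct products $\prod_{i\in I}q_i$.
\end{prop}

For $\pi\in\cP$ of norm $q$, consider the surjective homomorphism
$$
\Psi_\pi:(\Z[\zeta]/q)^\times\to\F_3^2,\qquad a\mapsto([a/\pi],[a/\bar\pi]).
$$
Let $\pi'\in\cP$ have norm $q'\ne q$, and write $\Psi_\pi(\pi')=(b,b')$. We have $[\bar a/\bar\pi]=-[a/\pi]$. Cubic reciprocity (cf. \cite[Chapter 9]{IR}) gives $[\pi/\pi']=b$ and $[\bar\pi/\pi']=b'$. Hence
\begin{equation}\label{recip}
[q'/\pi]=b-b',\qquad[q/\pi']=b+b' .
\end{equation}
Prescribing these two symbols thus amounts to prescribing $\Psi_\pi(\pi')$.

Given $\cA\subset\cP(Y)$, we call $\pi$ {\it bad} for $\cA$ if some value in $\F_3^2$ is taken by $\Psi_\pi$ on fewer than $|\cA|/20$ of the elements of $\cA$ prime to $q$.

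\begin{lem}\label{sieve}
If $|\cA|\ge100$, the number of $\pi\in\cP(Y)$ which are bad for $\cA$ is $O((Y/|\cA|)^6)$, with an absolute implied constant.
\end{lem}

\pf Let $\pi$ be bad. Compose $\Psi_\pi$ with the eight non-trivial complex characters of $\F_3^2$, and extend by zero to $\Z[\zeta]$. One of the resulting characters $\psi$ satisfies
\begin{equation}\label{bias}
\Big|\sum_{a\in\cA}\psi(a)\Big|>|\cA|/100 .
\end{equation}
Otherwise, by orthogonality, each value would be taken at least $\frac19(|\cA|-2-\frac8{100}|\cA|)\ge|\cA|/20$ times.

Choose one such character for each rational prime which is the norm of a bad element of $\cP(Y)$, and call these characters $\psi_1,\dots,\psi_R$. Then $R\le Y$, and there are at most $2R$ bad elements.

Let $c_a$ be the number of ways to write $a$ as an ordered product of six elements of $\cA$. It is supported on the disc $|a|\le Y^3$, which contains $O(Y^6)$ elements of $\Z[\zeta]$. Distinct elements of $\cP$ are not associates, so $c_a\le6!$ and $\sum c_a^2\ll|\cA|^6$.

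For $l\ne l'$, the product $\psi_l\overline{\psi_{l'}}$ is a non-principal character modulo a rational integer at most $Y^2$. Its sum over each period parallelogram is zero. Only points within $O(Y^2)$ of the boundary contribute to its sum over the disc, which is therefore $O(Y^5)$. The rows of the Gram matrix of the $\psi_l$ on the disc thus have absolute sums $O(Y^6+RY^5)=O(Y^6)$. This bounds the norm of that matrix, and (\ref{bias}) gives
$$
R\,\Big(\frac{|\cA|}{100}\Big)^{12}\le\sum_{l=1}^R\Big|\sum_ac_a\psi_l(a)\Big|^2\ll Y^6|\cA|^6 .
$$
The lemma follows. \fin

\noindent{\it Proof of Proposition \ref{primes}:} Number the indices $1,\dots,m$. Let $\cA_i$ be the set of $\pi\in\cP(Y)$ whose norm is congruent to $1+3^ne_i$ modulo $3^{n+1}$ and which satisfy $[3/\pi]=L_{i0}$.

These conditions prescribe the Frobenius of $\pi$ in $\Q(\mu_{3^{n+1}})$ and in $\Q(\zeta,\sqrt[3]3)$. The two fields are linearly disjoint over $\Q(\zeta)$, since the second is cubic over $\Q(\zeta)$ and not abelian over $\Q$. So we are prescribing one element of the Galois group of an abelian extension of $\Q(\zeta)$, whose conductor divides $3^{n+1}$.

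We use Linnik's theorem for the field $\Q(\zeta)$ in the following form (cf. \cite{We}, and \cite[Section 3]{TZ} for explicit constants). There is an absolute constant $c_0$ such that, for an abelian extension whose conductor has norm $Q$ and for $Y\ge(2Q)^{c_0}$, each element of the Galois group is the Frobenius of at least $(2Q)^{-c_0}Y/\log Y$ prime ideals of degree one and norm at most $Y$. Each such ideal prime to $3$ has exactly one generator in $\cP$. For $K_1$ large we therefore have
$$
|\cA_i|\ge Y^{1-\vartheta/2},\qquad20^m\le Y^{\vartheta/2}.
$$

We choose $\pi_1,\dots,\pi_m$ in turn, shrinking the sets as we go. Before step $i$, each $\cA_j$ with $j\ge i$ will have at least $20^{1-i}Y^{1-\vartheta/2}\ge Y^{1-\vartheta}$ elements. By Lemma \ref{sieve}, the number of elements which are bad for some $\cA_j$ with $j>i$ is $O(mY^{6\vartheta})$. This is at most $\frac12Y^{1-\vartheta}$ for $K_1$ large, since $7\vartheta<1$.

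Take for $\pi_i$ any other element of $\cA_i$. For each $j>i$, keep in $\cA_j$ only those $\pi'$ whose norm $q'$ differs from $q_i$ and which satisfy $[q'/\pi_i]=L_{ij}$ and $[q_i/\pi']=L_{ji}$. By (\ref{recip}) and the choice of $\pi_i$, at least a twentieth of $\cA_j$ remains. So the process continues.

We obtain at least $(Y^{1-\vartheta}/2)^m$ families satisfying (\ref{realize}). A given product $\prod q_i$ comes from at most $2^mm!\le(2m)^m$ of them. Since $4m\le Y^\vartheta$, the proposition follows. \fin

\section{Proof of Theorem \ref{deep}}

Put $m=t-1$, and take the pattern of size $m$ given by Lemma \ref{pattern}. It has a regular solution of degree at least $2^{(m-7)/2}=2^{t/2-4}$.

Let $\vartheta=\ep/10$ and $Y=(X/3)^{1/m}$. If $K$ is large in terms of $\ep$, the hypothesis $\log X\ge Kt(n+t)$ implies both $\log Y\ge K_1(\vartheta)(n+m)$ and $(X/3)^{1-2\vartheta}\ge X^{1-\ep}$. Proposition \ref{primes} then gives at least $X^{1-\ep}$ integers $N=3\prod_{i\in I}q_i\le X$ coming from realizations of the pattern with depth $n$. Each of them is odd and square-free, with exactly $t$ prime factors. For each, Proposition \ref{lift} supplies the required $f$ and $\lambda$. This proves Theorem \ref{deep}, and hence Theorem \ref{main} and Corollary \ref{cor}.

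\medskip

\noindent{\bf Remark:} The equations (\ref{system}) have degree at most $4$, so by B\'ezout's theorem a regular solution has degree at most $16^{t-1}$. Other patterns might improve the base $\sqrt2$ in Theorem \ref{main}. They cannot give a gain which is more than exponential in $t$, nor a bound which is more than logarithmic in $N$ for fixed $t$.

\begin{thebibliography}{99}

\bibitem{BKK} T. Berger, K. Klosin, K. Kramer, On higher congruences between automorphic forms. Math. Res. Lett. 21 (2014), 71--82.

\bibitem{BPR} S. Bettin, C. Perret-Gentil, M. Radziwi\l\l, A note on the dimension of the largest simple Hecke submodule. arXiv:1810.02006.

\bibitem{BM} N. Billerey, R. Menares, On the modularity of reducible mod $l$ Galois representations. Math. Res. Lett. 23 (2016), 15--41.

\bibitem{Br} A. Brumer, The rank of $J_0(N)$. Ast\'erisque 228 (1995), 41--68.

\bibitem{CE} F. Calegari, M. Emerton, On the ramification of Hecke algebras at Eisenstein primes. Invent. Math. 160 (2005), 97--144.

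\bibitem{Ca} H. Carayol, Sur les repr\'esentations $l$-adiques associ\'ees aux formes modulaires de Hilbert. Ann. Sci. \'Ecole Norm. Sup. (4) 19 (1986), 409--468.

\bibitem{DJR} L. V. Dieulefait, J. Jim\'enez Urroz, K. A. Ribet, Modular forms with large coefficient fields via congruences. Res. Number Theory 1 (2015); arXiv:1111.5592.

\bibitem{FKP} N. Fakhruddin, C. Khare, S. Patrikis, Lifting and automorphy of reducible mod $p$ Galois representations over global fields. Invent. Math. 228 (2022), 415--492.

\bibitem{HR} S. Hamblen, R. Ramakrishna, Deformations of certain reducible Galois representations, II. Amer. J. Math. 130 (2008), 913--944.

\bibitem{Hs} C. Hsu, Higher congruences between newforms and Eisenstein series of squarefree level. arXiv:1706.05589.

\bibitem{IR} K. Ireland, M. Rosen, A classical introduction to modern number theory. Second edition, Springer, 1990.

\bibitem{KM} A. Kumar, P. K. Mishra, Certain squarefree levels of reducible modular mod $\ell$ Galois representations. arXiv:2410.16854.

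\bibitem{LS} M. Lipnowski, G. J. Schaeffer, Detecting large simple rational Hecke modules for $\Gamma_0(N)$ via congruences. arXiv:1610.09690.

\bibitem{Ma} B. Mazur, Modular curves and the Eisenstein ideal. Publ. Math. IH\'ES 47 (1977), 33--186.

\bibitem{MS} M. R. Murty, K. Sinha, Effective equidistribution of eigenvalues of Hecke operators. J. Number Theory 129 (2009), 681--714.

\bibitem{NSW} J. Neukirch, A. Schmidt, K. Wingberg, Cohomology of number fields. Second edition, Springer, 2008.

\bibitem{Oh} M. Ohta, Eisenstein ideals and the rational torsion subgroups of modular Jacobian varieties II. Tokyo J. Math. 37 (2014), 273--318.

\bibitem{Ra} R. Ramakrishna, Deforming Galois representations and the conjectures of Serre and Fontaine--Mazur. Ann. of Math. 156 (2002), 115--154.

\bibitem{Ro} E. Royer, Facteurs $\Q$-simples de $J_0(N)$ de grande dimension et de grand rang. Bull. Soc. Math. France 128 (2000), 219--248.

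\bibitem{Sa} T. Saito, Modular forms and $p$-adic Hodge theory. Invent. Math. 129 (1997), 607--620.

\bibitem{Se} J.-P. Serre, R\'epartition asymptotique des valeurs propres de l'op\'erateur de Hecke $T_p$. J. Amer. Math. Soc. 10 (1997), 75--102.

\bibitem{SW} C. M. Skinner, A. J. Wiles, Residually reducible representations and modular forms. Publ. Math. IH\'ES 89 (1999), 5--126.

\bibitem{TZ} J. Thorner, A. Zaman, An explicit bound for the least prime ideal in the Chebotarev density theorem. Algebra Number Theory 11 (2017), 1135--1197.

\bibitem{WWE} P. Wake, C. Wang-Erickson, The Eisenstein ideal with squarefree level. Adv. Math. 380 (2021), 107543.

\bibitem{We} A. Weiss, The least prime ideal. J. Reine Angew. Math. 338 (1983), 56--94.

\end{thebibliography}
\end{document}
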